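\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\Spa}{Spa}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}

\title{On sections of cohomologically smooth maps of diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Smoothness of a map of diamonds is a condition on \'etale cohomology, and on its face it says nothing about rational points. We show that smooth surjections have sections locally in the pro-\'etale topology, under a countability condition on the diagonal which the usual moduli spaces satisfy. In particular a smooth diamond of this kind over an algebraically closed field has a dense set of rational points. An explicit family over the perfectoid bidisc shows that \'etale local sections need not exist. Thus cohomological smoothness does not imply formal smoothness.

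\medskip
\begin{center}\bfseries R\'esum\'e\end{center}

\noindent
Sous une hypoth\`ese de d\'enombrabilit\'e sur la diagonale, toute surjection cohomologiquement lisse de diamants admet des sections localement pour la topologie pro-\'etale. Sur un corps alg\'ebriquement clos, les points rationnels sont alors denses. Un exemple explicite montre que la topologie \'etale ne suffit pas, de sorte que la lissit\'e cohomologique n'entra\^ine pas la lissit\'e formelle.
\end{abstract}

\section{A question on smooth diamonds}

Fix primes $\ell\ne p$. All perfectoid spaces have characteristic $p$. The letter $C$ denotes an algebraically closed perfectoid field, and $\Spa C:=\Spa(C,\CO_C)$. Throughout, $f:X\to S$ is a map of small v-stacks which is representable in locally spatial diamonds. We call $f$ \emph{smooth} if it is $\ell$-cohomologically smooth in the sense of Scholze~\cite[Definition 23.8]{Scholze}. Apart from finiteness conditions, this means that $Rf^!$ is an invertible twist of $f^*$, also after base change. It is the notion of smoothness that enters the definition of Artin v-stacks \cite[\S IV.1]{FS}.

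Fargues and Scholze~\cite[Definition IV.3.1]{FS} introduced a second notion. They call $f$ \emph{formally smooth} if the following holds. For every affinoid perfectoid space $T$ over $S$, every Zariski closed subspace $T_0\subset T$ and every $S$-map $x_0:T_0\to X$, there are an \'etale map $T'\to T$ whose image contains $T_0$ and an $S$-map $T'\to X$ which agrees with $x_0$ on $T'\times_TT_0$.

A smooth surjection of schemes is formally smooth and has \'etale local sections. For diamonds the corresponding questions are not settled in \cite{Scholze,FS}.

\begin{problem}\label{Problem}
Let $f:X\to S$ be smooth and surjective.
\begin{enumerate}
\item If $S=\Spa C$, does $X$ have a $C$-valued point?
\item Does $f$ have local sections, and for which topology?
\item Is $f$ formally smooth?
\end{enumerate}
\end{problem}

The closest general results we know are the following two.

\begin{theorem}\label{ThmScholze}
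(Scholze~\cite[Proposition 23.11]{Scholze})\\
Smooth maps are universally open.
\end{theorem}

\begin{theorem}\label{ThmFS}
(Fargues--Scholze~\cite[Propositions IV.3.2 and IV.3.5]{FS})\\
Formally smooth maps are universally open. A formally smooth surjection onto a perfectoid space has \'etale local sections.
\end{theorem}

Some special cases of the problem have a positive answer. The moduli spaces in the Jacobian criterion \cite[\S IV.4]{FS} are shown to be formally smooth on the way to proving that they are smooth. By Heuer~\cite{Heuer}, v-torsors under a rigid analytic group on a perfectoid space are \'etale locally trivial. On the other hand (a) cannot be deduced from a Nullstellensatz, because Gleason~\cite{Gleason} showed that the perfectoid Nullstellensatz fails over $\BC_p$.

We answer (c), and (b) for the \'etale topology, in the negative (Example~\ref{ExEtale}). We answer (a), and (b) for the pro-\'etale topology, in the affirmative for all maps \emph{of countable type} (Corollary~\ref{Cor}). These are the maps whose diagonal is locally a countable intersection of open subsets. For them we prove more precisely that universal openness is equivalent to a pro-\'etale form of formal smoothness (Theorem~\ref{ThmMain}). We do not know whether every smooth map is of countable type, so the affirmative answers do carry this hypothesis.

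The proof is modeled on Michael's selection theorem for zero-dimensional spaces~\cite{Michael}. The condition on the diagonal takes the place of metrizability, to which it is equivalent for compact Hausdorff spaces by a theorem of \v{S}ne\u{\i}der. In topology one finds small open sets by taking small balls around points. Here there is no rational point to start from, and the main step is to find small open sets without one (Proposition~\ref{PropSmall}).

\section{Some facts on diamonds}

We follow the terminology of \cite{Scholze} and use the following results from there.

\begin{itemize}
\item[(D1)] \cite[\S7]{Scholze} A qcqs perfectoid space $T$ is \emph{strictly totally disconnected} if all its \'etale covers split. Then $T$ is affinoid, and every open cover of $T$ is refined by a finite partition into open and closed subsets. Each connected component has the form $\Spa(C,C^+)$ and is the limit of its open and closed neighborhoods.

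\item[(D2)] \cite[Proposition 11.24, Lemma 7.18]{Scholze} Every spatial diamond admits a universally open surjection from a strictly totally disconnected space. For an affinoid perfectoid space the surjection can be taken pro-\'etale.

\item[(D3)] \cite[Proposition 11.20, Lemma 11.22, Corollary 11.29]{Scholze} Fiber products and cofiltered limits of spatial diamonds are spatial, and $Y\mapsto|Y|$ commutes with these cofiltered limits. A quasicompact sub-v-sheaf of a spatial diamond is spatial and carries the subspace topology. It is the intersection of the quasicompact open subspaces containing it, and so it is determined by its underlying set.

\item[(D4)] \cite[Propositions 12.9 and 12.10, Lemma 12.11]{Scholze} Surjections of small v-stacks induce quotient maps of topological spaces. The map $|Y_1\times_{Y_3}Y_2|\to|Y_1|\times_{|Y_3|}|Y_2|$ is surjective. A quasicompact map which is surjective on points is a surjection of v-stacks.
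\end{itemize}

By \emph{compactness} we mean the compactness of a spectral space in its constructible topology. For instance, if a cofiltered intersection of quasicompact open subsets lies in an open subset, then so does one of them. It follows from (D1) that every open neighborhood of a closed subset of a strictly totally disconnected space contains an open and closed neighborhood.

For an affinoid perfectoid space $T=\Spa(A,A^+)$ we write $\varpi$ for a pseudo-uniformizer and $X_T:=X\times_ST$. We let
\[
\BB^m_T:=\Spa\bigl(A\langle\tau_1^{1/p^\infty},\dots,\tau_m^{1/p^\infty}\rangle,\;A^+\langle\tau_1^{1/p^\infty},\dots,\tau_m^{1/p^\infty}\rangle\bigr)
\]
be the perfectoid ball. It is smooth over $T$ by \cite[Theorem 24.1]{Scholze}.

\begin{definition}
The map $f:X\to S$ is \emph{of countable type} if for every affinoid perfectoid space $T$ over $S$ and every spatial open subspace $U\subset X_T$, the diagonal is a countable intersection of open subsets of $|U\times_TU|$.
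\end{definition}

Since the diagonal is quasicompact, it is then the intersection of a decreasing sequence of quasicompact open subsets. By (D3) this is also an equality of v-sheaves.

\begin{proposition}\label{PropCountable}
\begin{enumerate}
\item Being of countable type is preserved by base change and by passing to locally spatial subobjects of $X$. It can be checked on an open cover of $X$ and on a v-cover of $S$.
\item Let $(A,A^+)\to(R,R^+)$ be a map of complete Tate Huber pairs over $\BZ_p$ such that $R$ is topologically countably generated over $A$. Then the associated map of diamonds is of countable type.
\item Let $X$ and $S$ be locally spatial diamonds. Suppose that every spatial open subspace of $X$ is a quotient of a spatial subdiamond of an affinoid perfectoid space $\Spa(R,R^+)$, where $R$ has a countable dense subset. Then every map $X\to S$ is of countable type.
\end{enumerate}
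\end{proposition}

\begin{proof}
(a) Suppose that $U$ is a finite union of spatial open subspaces $U_i$ whose diagonals are intersections of decreasing sequences $(N_{i,n})_n$ of open subsets. Then the diagonal of $U$ is $\bigcap_n\bigcup_iN_{i,n}$. So the condition is local on $X$. The diagonal of a base change or of a subobject is the preimage of the original diagonal, which gives the first assertion.

Now let $T'\to T$ be a v-cover of affinoid perfectoid spaces. Suppose that the diagonal of $U_{T'}$ is the intersection of quasicompact open subsets $N'_n$. The image in $|U\times_TU|$ of the complement of $N'_n$ is pro-constructible and misses the diagonal. By (D3) and compactness it misses a quasicompact open neighborhood $N_n$ of the diagonal. The preimage of $N_n$ lies in $N'_n$, so $\bigcap_nN_n$ is the diagonal.

(b) If $r_1,r_2,\dots$ are topological generators, the diagonal is cut out by the countably many open conditions $|\mathrm{pr}_1^*r_i-\mathrm{pr}_2^*r_i|\le|\varpi|^n$.

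(c) We may assume that $X$ and $S$ are spatial. Let $Q\to X$ be a surjection with $Q\subset P=\Spa(R,R^+)$ as in the statement. The absolute product $P\times P$ is the increasing union of the affinoid perfectoid spaces $\{|\varpi_1|^n\le|\varpi_2|,\ |\varpi_2|^n\le|\varpi_1|\}$, where $\varpi_i=\mathrm{pr}_i^*\varpi$. Their rings have countable dense subsets. So each of them has only countably many quasicompact open subsets, because a rational subset does not change when the functions defining it are slightly perturbed \cite[Lemma 3.10]{Huber}. The spatial diamond $Q\times_SQ$ is a subspace of one of them. Hence it, and its quotient $X\times_SX$, have only countably many quasicompact open subsets. Now apply (D3) to the diagonal.
\end{proof}

By (a) and (b), all rigid analytic spaces over any base field are of countable type, and so are their v-twisted forms. By (a) and (c), the same holds for base changes of the locally spatial diamonds which arise from separable perfectoid spaces by fiber products, subspaces and quotients. Among these are the Banach--Colmez spaces over $C$, the Schubert varieties in $B_{\rm dR}^+$-Grassmannians, and their Newton strata.

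We also need sections of open subsets of a ball.

\begin{lemma}\label{LemBall}
Let $T=\Spa(A,A^+)$ be strictly totally disconnected, and let $V\subset\BB^m_T$ be an open subspace which maps onto $T$. Then $V\to T$ has a section.
\end{lemma}

\begin{proof}
Let $t$ be the closed point of a component $\Spa(C,C^+)$ of $T$, and let $v\in V$ lie above $t$. Choose a rational subset $\{|g_j|\le|g_0|\ne0\}$ of $\BB^m_T$ which contains $v$ and lies in $V$. After perturbing the $g_j$ and raising them to a power of $p$, we may assume that they lie in $A[\tau_1,\dots,\tau_m]$. The conditions
\[
|\tau_i|\le1,\qquad |g_j(\tau)|\le|g_0(\tau)|\ne0
\]
have a solution in the residue field of $v$, which is a valued field extension of $(C,C^+)$. An algebraically closed, nontrivially valued field is existentially closed in all its valued field extensions (Robinson~\cite{Robinson}). So there is a solution in $(C^+)^m$.

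The set of solutions is open, and $A^+$ has dense image in $C^+$ by (D1). Hence some $a\in(A^+)^m$ defines a section $a:T\to\BB^m_T$ with $a(t)\in V$. As $t$ varies, the open subsets $a^{-1}(V)$ contain all closed points and so cover $T$. We refine this cover by a partition into open and closed subsets and patch the sections.
\end{proof}

\section{The construction of sections}

Let $U$ be a spatial diamond over a strictly totally disconnected space $T$, and let $N\subset U\times_TU$ be an open neighborhood of the diagonal. We call an open subspace $U'\subset U$ \emph{$N$-small} if $U'\times_TU'\subset N$.

Note that a point need not have any $N$-small neighborhood. For example, a neighborhood of the Gauss point of $\BB^1_C$ contains classical points at distance $1$ from each other.

\begin{proposition}\label{PropSmall}
If $U\to T$ is universally open and surjective, then there is an $N$-small quasicompact open subspace $U'\subset U$ which maps onto $T$.
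\end{proposition}

\begin{proof}
Write $T=\Spa(A,A^+)$. By (D2) there is a universally open surjection $q:P\to U$ with $P=\Spa(R,R^+)$ affinoid perfectoid. For a finite subset $F\subset R$ consider the rational subset
\[
E_F:=\bigl\{\,|r\otimes1-1\otimes r|\le1\ \text{ for all }r\in F\,\bigr\}\ \subset\ P\times_TP.
\]
At a point lying in all $E_F$ the functions $r\otimes1-1\otimes r$ vanish, as one sees by replacing $r$ with $\varpi^{-n}r$. So $\bigcap_FE_F$ is the diagonal of $P$. By compactness there is an $F=\{r_1,\dots,r_m\}$ with $(q\times q)(E_F)\subset N$. Choose $n$ such that all $s_i:=\varpi^nr_i$ lie in $R^+$, and thicken the graph of $s=(s_i):P\to\BB^m_T$ to the open subspace
\[
W:=\bigl\{\,|s_i-\tau_i|\le|\varpi|^n\ \text{ for all }i\,\bigr\}\ \subset\ P\times_T\BB^m_T.
\]
Since $P\to T$ is universally open, the image $V$ of $W$ in $\BB^m_T$ is open. It contains $s(P)$ and therefore maps onto $T$. Lemma~\ref{LemBall} gives a section $a=(a_i):T\to V$. By (D4) the pullback of $W$ along $a$, which is the rational subset
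\[
P':=\bigl\{\,|s_i-a_i|\le|\varpi|^n\ \text{ for all }i\,\bigr\}\ \subset\ P,
\]
maps onto $T$. The ultrametric inequality shows that $P'\times_TP'\subset E_F$.

Now $U':=q(P')$ is open and quasicompact, and it maps onto $T$. By (D4) the map $P'\times_TP'\to U'\times_TU'$ is surjective. Hence $U'$ is $N$-small.
\end{proof}

\begin{theorem}\label{ThmMain}
Let $f:X\to S$ be of countable type. The following are equivalent.
\begin{enumerate}
\item The map $f$ is universally open.
\item For every strictly totally disconnected space $T$ over $S$ and every Zariski closed subspace $T_0\subset T$, every $S$-map $x_0:T_0\to X$ extends to an $S$-map $T'\to X$ on an open and closed neighborhood $T'$ of $T_0$.
\end{enumerate}
If these conditions hold and $|X_T|\to|T|$ is surjective, one can take $T'=T$. In particular, taking $T_0=\emptyset$, the map $X_T\to T$ then has a section.
\end{theorem}

\begin{proof}
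Assume (a). We may replace $S$ by $T$. The image of $f$ is an open neighborhood of $T_0$, so it contains an open and closed one. It therefore suffices to extend $x_0$ to all of $T$ when $|f|$ is surjective.

We first reduce to the case where $X$ is spatial. Let $t\in T$. If $t\in T_0$, choose a spatial open $U\subset X$ containing $x_0(t)$ and an open $O\subset T$ with $O\cap T_0=x_0^{-1}(U)$. If $t\notin T_0$, choose a spatial open $U$ with $t\in f(U)$ and put $O:=T\smallsetminus T_0$. In both cases $O\cap f(U)$ is an open neighborhood of $t$, over which $U$ is surjective and contains the image of $x_0$. We refine this cover by a partition as in (D1) and treat each piece separately.

So let $X$ be spatial, and let $N_1\supset N_2\supset\dots$ be quasicompact open subspaces of $X\times_TX$ whose intersection is the diagonal. We construct quasicompact open subspaces $X=U_0\supset U_1\supset\dots$ such that, for $n\ge1$,
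\[
U_n\text{ is $N_n$-small},\qquad f(U_n)=T,\qquad x_0(T_0)\subset U_n.
\]
Suppose that $U_{n-1}$ is given. The map $x_0$ identifies $T_0$ with a quasicompact sub-v-sheaf of $U_{n-1}$. By (D3) it is the intersection of its quasicompact open neighborhoods $V\subset U_{n-1}$. The intersection of the $V\times_TV$ is $T_0\times_TT_0=T_0$, which lies in the diagonal. By compactness one of these $V$ is $N_n$-small. Choose an open and closed subset $T_1$ with $T_0\subset T_1\subset f(V)$. Over $T_1$ we let $U_n$ be $V\cap f^{-1}(T_1)$. Over $T\smallsetminus T_1$ we let $U_n$ be the subspace given by Proposition~\ref{PropSmall}, applied to the restrictions of $U_{n-1}$ and $N_n$. This $U_n$ has the three properties.

The intersection $U_\infty:=\bigcap_nU_n$ is a spatial diamond by (D3). The fibers of the $|U_n|$ over a point of $T$ are nonempty and pro-constructible, so $|U_\infty|\to|T|$ is surjective by compactness. Thus $U_\infty\to T$ is a surjection of v-sheaves by (D4). It is also injective, because $U_\infty\times_TU_\infty$ lies in $\bigcap_nN_n$, the diagonal. So it is an isomorphism. Its inverse is a section of $f$, and it extends $x_0$ because $x_0$ factors through $U_\infty$.

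Conversely assume (b). We argue as in \cite[Proposition IV.3.2]{FS}. By (D4) it suffices to show that $f$ is open when $S=\Spa(A,A^+)$ is affinoid perfectoid. Let $U\subset X$ be open, and let $u\in U$ be represented by a map $\Spa(K,K^+)\to U$. Let $B$ be the perfectoid ball over $S$ with one coordinate for each element of $K^+$. It is open over $S$, being a limit of finite dimensional balls along surjective maps. The tautological surjection $\CO^+(B)\to K^+$ makes $\Spa(K,K^+)$ a Zariski closed subspace of $B$.

Choose $T\to B$ as in (D2) and let $T_0$ be the preimage of $\Spa(K,K^+)$. By (b) the map $T_0\to U$ extends to a map $x:T'\to X$. The image of $x^{-1}(U)$ in $S$ is open, contains $f(u)$, and lies in $f(U)$. Hence $f(U)$ is open.
\end{proof}

\begin{corollary}\label{Cor}
Let $f:X\to S$ be smooth and of countable type.
\begin{enumerate}
\item If $S=\Spa C$, then the $C$-valued points are dense in $|X|$.
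\item If $f$ is surjective, then every map from a strictly totally disconnected space to $S$ lifts to $X$. In particular $f$ is surjective on $\Spa(C,C^+)$-valued points, and it has sections pro-\'etale locally on every perfectoid space over $S$.
\item The map $f$ satisfies the definition of formal smoothness with ``\'etale'' replaced by ``pro-\'etale and universally open''.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmScholze} we may apply Theorem~\ref{ThmMain} to $f$ and to its restriction to any open subspace of $X$. This gives (a) and, together with (D2), also (b). For (c) we first pull $T_0\subset T$ back to a cover of $T$ as in (D2).
\end{proof}

Part (b) applies to every chart of countable type of an Artin v-stack. In view of Proposition~\ref{PropCountable}(a) it also shows that v-torsors under a smooth group of countable type are pro-\'etale locally trivial.

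The pro-\'etale topology cannot be replaced by the \'etale topology, even for the perfection of a hypersurface. The equation below is a nonlinear variant of the forcing equations of Hochster~\cite{Hochster}. It exploits the fact that $(t_1t_2)^p$ is integral over the ideal $(t_1^{p+1},t_2^{p+1})$ but does not lie in it, even after perfection.

\begin{example}\label{ExEtale}
Let $S=\BB^2_C$ with coordinates $t_1,t_2$, and put $a:=t_1t_2$. Let $X\subset\BB^3_S$ be the Zariski closed subspace defined, in coordinates $x_1,x_2,y$, by
\begin{equation}\label{Eq}
y^p-a^{p-1}y\;=\;1+t_1^{p+1}x_1+t_2^{p+1}x_2 .
\end{equation}
We claim that \emph{$f:X\to S$ is surjective, of countable type, and smooth for every $\ell\ne p$, but has no section over any \'etale neighborhood of the origin.} By Theorem~\ref{ThmFS} it is then not formally smooth.

The map $f$ is of countable type by Proposition~\ref{PropCountable}(b). We show that it is v-locally a ball. Let $S_1$ be the affinoid perfectoid space attached to the completed perfection of
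\[
C\langle t_1,v\rangle[y_0]\big/\bigl(y_0^p-(t_1^2v)^{p-1}y_0-1\bigr),
\]
mapping to $S$ by $t_2=t_1v$. Define $S_2$ by exchanging the indices $1$ and $2$. At every point of $S$ we have $|t_2|\le|t_1|$ or $|t_1|\le|t_2|$, so $S_1\sqcup S_2\to S$ is a v-cover. On $S_1$ put
\[
e:=t_1^{1+1/p},\qquad b:=t_1^{1-1/p}\,v,\qquad\text{so that}\qquad e^p=t_1^{p+1},\quad eb=a.
\]
Let $z,x_2$ be coordinates on $\BB^2_{S_1}$, and set
\[
y=y_0+ez,\qquad x_1=z^p-b^{p-1}z-v^{p+1}x_2 .
\]
Then $y^p-a^{p-1}y=1+t_1^{p+1}(z^p-b^{p-1}z)$, so \eqref{Eq} holds. This defines a map $\BB^2_{S_1}\to X\times_SS_1$.

This map is bijective on points with values in any $\Spa(K,K^+)$ with $K$ algebraically closed. Indeed, suppose that $t_1\ne0$ in $K$. Then $z=(y-y_0)/e$ is forced. By \eqref{Eq} it satisfies $z^p-b^{p-1}z=x_1+v^{p+1}x_2$, and so it lies in $K^+$. If $t_1=0$ in $K$, then $a=b=e=t_2=0$. Hence $y=y_0=1$, and $z=(x_1+v^{p+1}x_2)^{1/p}$ is the unique solution. A qcqs map which is bijective on such points is an isomorphism \cite[Lemma 12.5]{Scholze}. By symmetry the same holds over $S_2$.

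So $f$ is v-locally isomorphic to $\BB^2$, and in particular surjective. For separated maps which are representable in locally spatial diamonds and have finite transcendence dimension, smoothness is v-local on the target \cite[Proposition 23.15]{Scholze}. Thus $f$ is smooth.

Now suppose that $f$ has a section over an \'etale neighborhood of the origin. The origin $\Spa C$ is the limit of the bidiscs $\{|t_1|,|t_2|\le|\varpi|^n\}$, so the \'etale neighborhood has a section over one of them \cite[Proposition 6.4]{Scholze}. We obtain a solution of \eqref{Eq} in series in $t_1^{1/p^\infty},t_2^{1/p^\infty}$ which converge on this bidisc. Let $c_r$ be the coefficient of $a^r=t_1^rt_2^r$ in $y$, with $c_r=0$ for $r<0$. For $0\le r<1$ the monomial $a^{pr}$ does not occur in $t_1^{p+1}x_1+t_2^{p+1}x_2$. Comparing its coefficients in \eqref{Eq} gives
\[
c_0^p=1,\qquad\qquad c_r^p=c_{pr-p+1}\quad\text{for }0<r<1 .
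\]
By induction $c_{1-p^{-k}}=1$ for all $k\ge0$. But the monomials $a^{1-p^{-k}}$ all have norm at least $|\varpi|^{2n}$ on the bidisc. So the series $y$ does not converge, a contradiction.
\end{example}

Finally, Theorem~\ref{ThmMain} becomes false if the countability hypothesis is omitted.

\begin{example}\label{ExOpen}
Suppose that $C$ is not spherically complete, for instance $C=\BC_p^\flat$. Choose rational closed discs $\BB^1_C=D_0\supset D_1\supset\dots$ without a common $C$-valued point. Their intersection $D_\infty$ is nonempty by compactness. Consider the product of the profinite set $\BZ_p$, with coordinate $u$, and the perfectoid ball over $C$ with coordinates $(s_c)_{c\in\BZ_p}$. Let $X$ be the spatial subdiamond defined by the quasicompact open conditions
\[
(*)_{c,n}\qquad u\equiv c\bmod p^n\ \Longrightarrow\ s_c\in D_n,\qquad\qquad c\in\BZ_p,\ n\ge0 .
\]
It is nonempty, since one can take all $s_c$ in $D_\infty$. It has no $C$-valued point, since at such a point $s_u$ would lie in $D_\infty$.

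Nevertheless $X\to\Spa C$ is universally open. Let $T$ be affinoid perfectoid over $C$, and let $W\subset X_T$ be quasicompact and open. Then $W$ is the preimage of an open subspace $W'\subset(\BZ/p^m)\times\BB^F_T$, for some $m$ and some finite subset $F\subset\BZ_p$. We may assume that $F$ injects into $\BZ/p^m$, and that $(*)_{c,n}$ holds on $W'$ for $c\in F$ and $n\le m$.

Given a point of $W'$, lift its first coordinate to some $u\in\BZ_p$ which is congruent to no element of $F$ modulo $p^{m+1}$. After a field extension, choose $s_c\in D_\infty$ for all $c\notin F$. This gives a point of $W$. So $W$ and $W'$ have the same image in $T$, and this image is open.
\end{example}

\begin{remark} (on the hypothesis of Corollary~\ref{Cor}.)
The diamond of Example~\ref{ExOpen} has infinite transcendence dimension, so it is not smooth. It therefore does not decide whether the countability hypothesis can be dropped from Corollary~\ref{Cor}. We know of no smooth map that fails to be of countable type.
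\end{remark}

\end{document}
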